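\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\Qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Lattice tilings by planar sets between two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Suppose that $E\subset\RR^2$ has finite positive measure and that
$T\subset\RR^2$ is discrete. We call $E+T$ a {\em packing} if almost every
point belongs to at most one of the sets $E+t$, $t\in T$, and a {\em tiling}
if almost every point belongs to exactly one of them. In a {\em lattice
tiling}, $T$ is a lattice of rank 2. Throughout, $\|x\|=\max(|x_1|,|x_2|)$.

Convex translational tiles always have lattice tilings \cite{V}, \cite{M}.
Kolountzakis and {\L}aba \cite[Theorem 2]{KL} proved the same for measurable
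tiles satisfying
\begin{equation}\label{sandwich}
[0,1]^2\subset E\subset[-\eps,1+\eps]^2
\end{equation}
with $\eps<1/33$, and left open how large $\eps$ may be. They also showed that
in dimensions 3 and higher no positive $\eps$ works. We know of no later
improvement of their constant. In this paper we raise it to $1/3$, and we show
that it cannot be raised beyond $1/2$.

The question is connected with two well-known conjectures. According to the
periodic tiling conjecture, every translational tile has a periodic tiling.
This holds for topological discs \cite{GN}, \cite{Ke} and in $\ZZ^2$ \cite{Bh}.
It fails in high dimensions \cite{GT}, and a counterexample in dimension 3 has
been announced \cite{O}. Axis-parallel polygonal tiles in the plane have
tilings by finite unions of translated lattices \cite{DGGM}. The positive
results just quoted do not apply to general sets satisfying (\ref{sandwich}),
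which may be arbitrarily rough outside the inner square.

Fuglede \cite{Fug} conjectured that $E$ tiles if and only if it is {\em
spectral}, meaning that $L^2(E)$ has an orthogonal basis of exponentials. This
is true for convex bodies \cite{LM}, while planar counterexamples to both
implications are given in \cite{Z}. Lattice tiles are spectral \cite{Fug}, so
the tiles in Theorem \ref{main} and its corollaries are spectral. We do not
address the converse implication.

We now state our results.

\begin{theorem}\label{main}
Let $E$ be a measurable set satisfying (\ref{sandwich}) with $\eps<1/3$. If $E$
tiles $\RR^2$ by translations, then $E$ has a lattice tiling.
\end{theorem}

\begin{theorem}\label{counter}
For every $\eps>1/2$ there is a finite union of rectangles which satisfies
(\ref{sandwich}) and tiles $\RR^2$ by translations, but has no lattice tiling.
\end{theorem}

The optimal constant therefore lies between $1/3$ and $1/2$. We expect it to be
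$1/2$, but have not been able to prove this.

Theorem \ref{main} rests on a property of every tiling by $E$, and for this
property the range $\eps<1/3$ is exact.

\begin{theorem}\label{triple}
Let $E$ be a measurable set satisfying (\ref{sandwich}) with $\eps<1/3$, and let
$E+T$ be a tiling. Suppose that $t_0,t_1,t_2\in T$ are distinct and that
$\|t_i-t_j\|\le1+2\eps$ for all $i,j$. Then $t_1-t_0$ and $t_2-t_0$ generate a
lattice $\Lambda$ such that $E+\Lambda$ is a packing.
\end{theorem}

To see that this fails for $\eps=1/3$, let $P=[-3,5]\times[-3,0]$, $w=(-2,3)$
and $E=P\cup(P+w)$, so that $[-3,3]^2\subset E\subset[-5,5]^2$. The rectangle
$P$ tiles with the lattice generated by $(8,0)$ and $w$. Hence $E$ tiles with
$\{(8n,0)+(2m+s_n)w:\ m,n\in\ZZ\}$ for any integers $s_n$. If $s_0=0$ and
$s_1=s_2=1$, this set contains $(0,0)$, $(6,3)$ and $(10,9)$. These points are
within distance 10 of one another, but they generate a lattice of covolume 24,
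whereas $|E|=48$.

The first corollary is an explicit form of \cite[Corollary 1]{KL}. The second
allows any symmetric convex body in place of the square, with a constant
independent of the body.

\begin{corollary}\label{dense}
Let $E$ be a measurable subset of a parallelogram $P$, with
$|E|>\frac{24}{25}|P|$. If $E$ tiles $\RR^2$ by translations, then $E$ has a
lattice tiling.
\end{corollary}

\begin{corollary}\label{convex}
Let $K=-K$ be a convex body in $\RR^2$, and let $E$ be measurable with
$K\subset E\subset\lambda K$, where $\lambda<10/9$. If $E$ tiles $\RR^2$ by
translations, then $E$ has a lattice tiling.
\end{corollary}

From \cite{KL} we take the plan of showing that four tiles around a corner form
a parallelogram, and the idea that two ways of fitting tiles together force a
local periodicity. The argument there works along stretches where only two
tiles can meet. For large $\eps$ such stretches need not exist, so we work with
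all four tiles at once. We then find the lattice by triangulating the
translation set, in the spirit of the work of Fejes T\'oth \cite{FT} and Rogers
\cite{R} on packings of convex domains.

\section{Four tiles around a corner}

In this section $E$ satisfies (\ref{sandwich}) with $\eps<1/3$, and $E+T$ is a
tiling. Since $1+2\eps<5/3$, we may translate and rescale so that the outer
square has side less than 10 and
\begin{equation}\label{norm}
[-3-\eta,3+\eta]^2\subset E\subset[-5+\eta,5-\eta]^2
\end{equation}
for some $\eta>0$. We say that $t$ {\em covers} $p$ if $p\in E+t$, and we call
$t+[-3,3]^2$ the {\em core} of $t$. By (\ref{norm}),
\begin{equation}\label{sep}
\|t-t'\|>6\quad\hbox{for distinct }t,t'\in T.
\end{equation}

We first dispose of null sets. Let $\Gamma=\Gamma_0\times\Gamma_0$, where
$\Gamma_0$ is the countable additive group generated by 1 and the coordinates
of the points of $T$. For almost every $h$, each point of $\Gamma$ lies in
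exactly one of the sets $E+h+t$. Replacing $E$ by $E+h$ for a small such $h$,
and decreasing $\eta$, we may assume that {\em every point of $\Gamma$ is
covered by exactly one $t\in T$}. All points whose covering we consider in this
section belong to $\Gamma$.

The source of local periodicity is the following observation.

\begin{lemma}\label{step}
Let $A,B,C,D\in T$ be distinct, and let $d=A+C-B-D$. If $p$ is covered by $A$ or
$C$, then $p-d$ is covered by neither $B$ nor $D$.
\end{lemma}

{\bf Proof of Lemma \ref{step}.}
The point $p-d$ lies in $E+B+D-C$ or in $E+B+D-A$. If it were also in $E+B$ or
$E+D$, then $E\cap(E+z)$ would contain a point of $\Gamma$ for one of the
vectors $z=D-C$, $B-C$, $D-A$, $B-A$. This is impossible, because each of them
is a difference of distinct points of $T$.
\Qed

Our aim is to prove the next lemma.

\begin{lemma}\label{par}
Let $A,B,D\in T$ be distinct, with $\|B-D\|<10$ and $\|B+D-2A\|<10$. Then
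$B+D-A\in T$.
\end{lemma}

{\bf Proof of Lemma \ref{par}.}
We will find a fourth point $C\in T$, and a rectangle covered by $A,B,C,D$
alone. In that rectangle Lemma \ref{step} can be iterated. If $d\ne0$, the
iteration will lead to a point which cannot be covered correctly.

Inequalities between vectors are understood in both coordinates. Adding a
number to a vector means adding it to both coordinates, and $[x,y]$ denotes the
rectangle $\{p:\ x\le p\le y\}$.

Reflecting the tiling in the coordinate axes and translating $T$, we arrange
that
\[
B=(e_1,0),\qquad D=(0,e_2),\qquad 0\le e_1,e_2<10.
\]
Put $e=(e_1,e_2)$ and $R=[-1,e_1+1]\times[-1,e_2+1]$. Suppose that
$t\in T\setminus\{B,D\}$ is at distance less than 5 from a point of $R$, so that
$-6<t_i<e_i+6$. Applying (\ref{sep}) to $t,D$ gives $t_1>6$ or $t_2<e_2-6$.
Applying it to $t,B$ gives $t_2>6$ or $t_1<e_1-6$. Thus there are two
possibilities:
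\begin{itemize}
\item $t=c+6$ with $c>0$. We call $t$ an {\em upper} point with {\em offset}
$c$. Its core is $[c+3,c+9]$, and it covers only points $x>c+1$.
\item $t=e-a-6$ with $a>0$. We call $t$ a {\em lower} point with offset $a$. Its
core is $[e-a-9,e-a-3]$, and it covers only points $x<e-a-1$.
\end{itemize}
We will use two symmetries. Interchanging the coordinates preserves the two
types. The half-turn $(E,T)\mapsto(-E,e-T)$ interchanges them and preserves
offsets.

Since $\|A-e/2\|<5$, we may assume that $A$ is a lower point. From now on $a$
denotes its offset. We have $e/2<e-a-1$, and therefore
\begin{equation}\label{basic}
2a_i+2<e_i<10,\qquad a_i<4,\qquad a_i+3<\min(7,e_i+1).
\end{equation}
A lower point covering some $x\ge e-a-7$ has offset between $0$ and $a+6$, so it
equals $A$ by (\ref{sep}). This applies in particular to all $x\ge3$.

Let $K=[a+3,a+9]$, the core of $B+D-A$. As in the proof of Lemma \ref{step}, no
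point of $K$ is covered by $B$ or $D$. Put
\[
m_i=\max(a_i+3,\ e_i-a_i-1),
\]
and note that $m_i<\min(9,e_i+1)$. If $p\in K\cap R$ and $p_i=m_i$ for some $i$,
then $A$ does not cover $p$ either, so an upper point must cover it.

\medskip\noindent
\underline{Step 1. There is an upper point with offset $c<6$.}

Suppose not. The points $(m_1,a_2+3)$ and $(a_1+3,m_2)$ are covered by upper
points, with offsets $c$ and $c'$ respectively. We have $c_2<6$ and $c'_1<6$,
so our assumption gives
\[
6\le c_1<m_1-1<8,\qquad 6\le c'_2<m_2-1<8.
\]
In particular $m_i=e_i-a_i-1>7$ for $i=1,2$. By (\ref{sep}), either
$c_1>c'_1+6$ or $c'_2>c_2+6$. By symmetry we may assume the latter. Then
$7<c_2+7<m_2$, so $p=(m_1,c_2+7)$ lies in $K\cap R$. It is covered by an upper
point with offset $c''<(8,c_2+6)$.

If $c''\ne c$, then (\ref{sep}) forces $c''_1<c_1-6<2$, and our assumption gives
$c''_2\ge6$. It follows that $\|c''-c'\|<6$, although $c''_2<c'_2$. This
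contradicts (\ref{sep}). Hence $p$ is covered by $C=c+6$. For this $C$ we have
$d=c-a$, and
\[
p-d=(e_1-1-c_1,\ a_2+7).
\]
The first coordinate is between 0 and 3, and $8<e_2-a_2<10$. So $p-d$ lies in
the core of $D$, contrary to Lemma \ref{step}.

\medskip\noindent
\underline{Step 2. Iteration.}

Fix an upper point $C=c+6$ with $c<6$, and let $d=A+C-B-D=c-a$. We must show
that $d=0$. By (\ref{sep}), no upper point other than $C$ covers a point
$x\le c+7$. Thus only $A,B,C,D$ can cover points of the rectangle
\[
\Omega=R\cap[e-a-7,\ c+7].
\]
Note that $\Omega$ contains every $x$ with $3\le x_i\le\min(e_i+1,c_i+7)$ for
$i=1,2$. As $\Omega$ is convex, repeated use of Lemma \ref{step} gives the
following.

\medskip\noindent
$(*)$ {\em Let $p$ lie in $K$ or in the core of $A$, let $k\ge1$ be an integer,
and put $q=p-(k-1)d$. If $p,q\in\Omega$, then $q$ is covered by $A$ or $C$, and
$p-kd$ is not in the core of $B$.}

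\medskip
Recall that the core of $B$ is $[e_1-3,e_1+3]\times[-3,3]$. Assume now that
$d\ne0$. If $d\le0$, then $c\le a$ also satisfies (\ref{basic}), and the
half-turn exchanges the roles of $A$ and $C$. It is therefore enough to treat
the situations in the next two steps. In both, we let $k\ge1$ be the least
integer such that $k|d_i|\ge a_i$ for some $i$. Thus
\begin{equation}\label{first}
(k-1)|d_i|<a_i\qquad(i=1,2).
\end{equation}

\noindent
\underline{Step 3. The case $d\ge0$.}

Here $kd<c$ by (\ref{first}). We apply $(*)$ to a point $p=(\xi,a_2+3)$ with
\begin{equation}\label{xi}
a_1+3\le\xi\le\min(a_1+9,\ e_1+1,\ c_1+7).
\end{equation}
Any such $p$ lies in $K\cap\Omega$. Also $3<q\le p$ by (\ref{first}), so
$q\in\Omega$.

(i) Suppose that $kd_1>2$ and $kd_2>2$. Take
\[
\xi=\max\big(a_1+3,\ e_1-a_1-1+(k-1)d_1\big).
\]
The second entry is less than $e_1-1<9$, and $c_1>2$, so (\ref{xi}) holds. Now
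$q_1\ge e_1-a_1-1$, so $A$ does not cover $q$. Moreover $q_2=c_2+3-kd_2<c_2+1$,
so $C$ does not cover $q$. This contradicts $(*)$.

(ii) Otherwise we can number the coordinates so that
\[
kd_2\ge a_2,\qquad kd_1\le\max(2,a_1).
\]
Indeed, if $kd_i\ge a_i$ holds for just one index, we call that index 2. If it
holds for both, we choose the index 1 so that $kd_1\le2$. Take
\[
\xi=\max(a_1+3,\ e_1-3+kd_1).
\]
Since $kd_1\le\min(a_1+2,4,c_1)$ and $e_1<10$, (\ref{xi}) holds. The first
coordinate of $p-kd$ lies in $[e_1-3,e_1+1]$. The second lies in $(3-d_2,3]$,
and $d_2<6$. So $p-kd$ is in the core of $B$, contradicting $(*)$.

\medskip\noindent
\underline{Step 4. The case $d_1d_2<0$.}

By symmetry we may write $d=(-u,v)$ with $u,v>0$. Since $0<c<6$, we have $u<a_1$
and $v<6$. Hence $ku<2a_1$ by (\ref{first}).

(i) Suppose that $kv\ge a_2$ and $ku\le4$. Take
\[
p=\big(\max(a_1+3,\ e_1-3-ku),\ a_2+3\big)\in K.
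\]
Then $q_1$ is the larger of the numbers
\[
e_1-3-u\quad\hbox{and}\quad a_1+3+(k-1)u=c_1+3+ku.
\]
Both are at most $c_1+7$, and both are at most $e_1+1$ by (\ref{basic}) and
(\ref{first}). As $3<p_1\le q_1$ and $3<q_2\le p_2$, we get $p,q\in\Omega$. Next,
$ku\le\min(4,2a_1)\le a_1+2$, which gives $a_1+3+ku<e_1+3$. Thus the first
coordinate of $p-kd$ lies in $[e_1-3,e_1+3]$, while the second lies in
$(3-v,3]$. So $p-kd$ is in the core of $B$, contradicting $(*)$.

(ii) Suppose that $ku\ge a_1$ and $kv\le a_2+2$. This time we start in the core
of $A$, at
\[
p=\big(e_1-a_1-3,\ \min(e_2-a_2-3,\ 3+kv)\big).
\]
By (\ref{first}), both $x=p$ and $x=q$ satisfy
\[
e_1-a_1-3\le x_1<e_1-3,\qquad \min(e_2-2a_2-3,\ 3)<x_2<e_2-3.
\]
By (\ref{basic}), the lower bounds exceed $\max(-1,e_i-a_i-7)$ and the upper
bounds are less than $\min(7,e_i+1)$. Hence $p,q\in\Omega$. The first
coordinate of $p-kd$ lies in $[e_1-3,e_1-3+u)$. The second equals
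$\min(e_2-a_2-3-kv,\ 3)$, and this exceeds $-3$ because $e_2>2a_2+2$. Again
$p-kd$ is in the core of $B$, contradicting $(*)$.

(iii) Suppose that neither (i) nor (ii) applies. If $kv<a_2$, then $ku\ge a_1$
and (ii) would apply. So $kv\ge a_2$. The failure of (i) now gives $ku>4>a_1$,
and then the failure of (ii) gives $kv>a_2+2$. It follows that $a_1>2$ and
$v>2$. Hence $m_1<7$, and $p=(m_1,a_2+3)$ belongs to $K\cap\Omega$. It is not
covered by $A$, $B$ or $D$. Nor is it covered by $C$, because $a_2+3<c_2+1$.
This is a contradiction.

\medskip
We conclude that $d=0$, that is, $B+D-A=C\in T$.
\Qed

\section{Lattice packings and lattice tilings}

We keep the normalization (\ref{norm}) in the next two proofs. Call three
distinct points of $T$ a {\em close triple} if their mutual distances are less
than 10.

\medskip
{\bf Proof of Theorem \ref{triple}.}
We prove the conclusion for every close triple $t_0,t_1,t_2$. By (\ref{sep})
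these points are not collinear, so their differences generate a lattice
$\Lambda$. The sets $E$ and $E+\lambda$ are disjoint when $\|\lambda\|\ge10$.
It therefore suffices to show that every nonzero $\lambda\in\Lambda$ with
$\|\lambda\|<10$ belongs to $T-T$.

The six vectors $t_i-t_j$ divide the plane into six cones, each spanned by a
basis of $\Lambda$. After relabelling the triple and changing the sign of
$\lambda$ if necessary, we have
\[
\lambda=mu+nv,\qquad u=t_1-t_0,\quad v=t_2-t_0,
\]
with integers $m,n\ge0$. We use induction on $m+n$, for all close triples at
once, and we may assume that $m\ge n$. If $n=0$, then $m=1$ by (\ref{sep}) and
we are done. If $n\ge1$, the identity
\[
(m+n-1)(u+v)=\lambda+(n-1)u+(m-1)v
\]
shows that $\|u+v\|<10$. By Lemma \ref{par}, $t_0+u+v\in T$. Thus $t_0$,
$t_0+u$, $t_0+u+v$ is a close triple. Since $\lambda=(m-n)u+n(u+v)$, the
inductive hypothesis applies.
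\Qed

{\bf Proof of Theorem \ref{main}.}
We first show that there are close triples spanning triangles of area at most
$|E|/2+\delta$, for every $\delta>0$.

We use the Delaunay triangulation for the norm $\|\cdot\|$; see
\cite[Section 2]{BGHP} and \cite{BCCS}. Let $S\subset\RR^2$ be locally finite.
Assume that no two of its points share a coordinate and that no four lie on the
boundary of an axis-parallel square. Call such a square {\em empty} if its
interior misses $S$. If the empty squares have bounded size, then the triples
of points of $S$ on the boundaries of empty squares span a triangulation of the
plane with vertex set $S$. (The construction is usually stated for finite $S$.
In our setting there is no outer face: a square through the ends of an edge,
when pushed to either side of that edge, must meet a third point of $S$.)

Let $0<\rho<\eta/4$. Move each point of $T$ by less than $\rho$ to obtain a set
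$S$ in the required general position. By (\ref{norm}), every point of the plane
is within distance $5-\eta$ of $T$, so empty squares have side at most
$10-2\eta+2\rho$. The vertices of each Delaunay triangle therefore come from a
close triple.

Since $E+T$ is a tiling, the square $[-r,r]^2$ contains $4r^2/|E|+O(r)$ points
of $S$. The angles add up to $2\pi$ at each vertex and to $\pi$ in each
triangle. Hence the square meets $8r^2/|E|+O(r)$ triangles, and their total
area is $4r^2+O(r)$. Their average area thus tends to $|E|/2$. Moving the
vertices back to $T$ changes each area by $O(\rho)$, and $\rho$ is arbitrarily
small. This proves our assertion.

By the preceding proof, we obtain lattice packings $E+\ZZ u_j+\ZZ v_j$ with
\[
\|u_j\|,\|v_j\|<10,\qquad |E|\le|\det(u_j,v_j)|\le|E|+1/j,
\]
where the lower bound holds for every lattice packing. Along a subsequence,
$u_j\to u$ and $v_j\to v$ with $|\det(u,v)|=|E|$. The function
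$z\mapsto|E\cap(E+z)|$ is continuous, so $E+\ZZ u+\ZZ v$ is a packing. Its
lattice has covolume $|E|$, so it is a tiling.
\Qed

{\bf Proof of Corollary \ref{dense}.}
We follow the proof of \cite[Corollary 1]{KL}, keeping track of the constants.
After an affine change of variables, $P=[0,1]^2$. Choose $0<\delta<1/5$ with
$|P\setminus E|<\delta^2$. Let $\|z\|<1-\delta$ and $I=P\cap(P+z)$. Then
$|I|>\delta^2$ and
\[
|E\cap(E+z)|\ge|I|-|I\setminus E|-|(I-z)\setminus E|.
\]
If $\|z\|\ge1/2$, then $I$ and $I-z$ are non-overlapping subsets of $P$, so the
right side is positive. If $\|z\|<1/2$, it is positive because
$|I|>1/4>2\delta^2$.

In a tiling which contains $E$, every other tile $E+t$ therefore has
$\|t\|\ge1-\delta$ and misses $(\delta,1-\delta)^2$. So $E$ contains this
square up to a null set. As $\delta/(1-2\delta)<1/3$, Theorem \ref{main}
applies.
\Qed

{\bf Proof of Corollary \ref{convex}.}
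By a theorem of Asplund \cite{A}, there is a parallelogram $P=-P$ with
$P\subset K\subset\frac32P$. Then $P\subset E\subset\frac32\lambda P$, and
$\frac32\lambda<\frac53$. After an affine change of variables, $E$ satisfies
(\ref{sandwich}) with $\eps<1/3$.
\Qed

\section{A counterexample for wide margins}

In this section we prove Theorem \ref{counter}. We centre the squares at the
origin, so that we need
$[-\frac12,\frac12]^2\subset E\subset[-\frac12-\eps,\frac12+\eps]^2$.

Choose $0<\delta<1/10$ with $5\delta\le\eps-\frac12$, and put
\[
h=1+4\delta,\qquad P=[-\tfrac12,\tfrac12]\times[-h,h],\qquad
S=[-\delta,\delta]^2.
\]
Let $P'$ be the rectangle $P$ with the interiors of the two {\em holes}
$S\pm(0,h/2)$ removed. We obtain $E$ by adding two {\em plugs} outside $P$:
\[
E=P'\cup\big(S+(1,0)\big)\cup\big(S+(-1,h)\big).
\]
The holes miss $[-\frac12,\frac12]^2$, and $E\subset[-1-5\delta,1+5\delta]^2$.
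So the required inclusions hold.

Let
\[
T=\{(0,0),(1,h/2)\}+(2\ZZ\times2h\ZZ).
\]
Then $P+T$ is a tiling by columns of rectangles. The centres of the holes of
the sets $E+t$, $t\in T$, run once through
\[
\big(2\ZZ\times(h/2+h\ZZ)\big)\cup\big((2\ZZ+1)\times h\ZZ\big),
\]
and so do the centres of the plugs. Hence $E+T$ is a tiling.

Suppose now that $E+\Lambda$ is a lattice tiling. We claim that $P+\Lambda$ is a
packing. Otherwise $I=P\cap(P+\lambda)$ has positive area for some nonzero
$\lambda\in\Lambda$. Up to a null set, $I$ must then lie in the four holes of
$E$ and $E+\lambda$, so $|I|\le16\delta^2$. But the rectangle $I$ shares a
corner with each of $P$ and $P+\lambda$. Since it meets a hole, both its sides
have length at least $\frac12-\delta>4\delta$. This is a contradiction.

It follows that the holes of $E$ can be covered only by plugs. A plug which
overlaps a hole but does not overlap $P'$ must coincide with that hole.
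Therefore
\[
(0,h/2)-q\in\Lambda,\qquad (0,-h/2)-q'\in\Lambda
\]
for some $q,q'\in\{(1,0),(-1,h)\}$. If $q=q'$, the difference of these two
vectors is $(0,h)$. If $q\ne q'$, their sum is $(0,-h)$. In both cases
$(0,h)\in\Lambda$, which is impossible because $P$ and $P+(0,h)$ overlap. Thus
$E$ has no lattice tiling.
\Qed

\end{document}
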